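\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
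\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Non-extendable foliations and tubular neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic foliations, extension of foliations, tubular neighborhoods, unfoldings, pencils}
\subjclass[2020]{32S65, 32M25, 14B20, 14D15}

\begin{document}

\begin{abstract}
For which embeddings $X\subseteq Y$ does every foliation on $X$ extend? When $X$ is smooth and projective of dimension at least two, we prove that all foliations of a given codimension extend to an infinitesimal or formal neighborhood of $X$ if and only if that neighborhood retracts onto $X$. No positivity is assumed. For subvarieties of projective space this property characterizes linear subspaces, which answers a question of Cerveau in every dimension. Moreover, $X$ carries a single foliation that unfolds along no non-trivial deformation and extends to no normal variety containing $X$ as an ample divisor, except a cone. In the opposite direction, we show that foliations of bounded degree on smooth complete intersections of fixed codimension and large dimension always extend.
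\end{abstract}

\maketitle

\section{Introduction}

By the Lefschetz theorems, line bundles and local systems on a smooth ample divisor $X\subseteq Y$ come from $Y$ as soon as $\dim X\geqslant 3$. This article is about the same question for singular holomorphic foliations. There is one evident situation in which all foliations on $X$ extend: if $X$ has a \emph{tubular neighborhood}, that is, a neighborhood with a retraction onto $X$, they can be pulled back. This happens for a hyperplane in projective space, and Cerveau asked whether hyperplanes are the only hypersurfaces all of whose foliations extend \cite[Section 2.1]{Cer13}.

Most of what is known consists of sufficient conditions for extendability. Foliations of low degree on complete intersections and homogeneous varieties are studied in \cite{ACM18,BFM23,FKLM25}. Figueira \cite{Fig24} proved that a codimension $1$ foliation $\F$ on a smooth hypersurface $X$ of dimension at least three extends if $\deg(X)>2\deg(\F)+1$. Perrella and Velazquez \cite{PV24} built an obstruction theory along the infinitesimal neighborhoods of a divisor, and derived extension criteria for foliations with unobstructed singularities. They also showed that $X$ has a tubular neighborhood when its normal bundle is ample and it carries an extendable foliation with rigid singularities and $H^1(X,T_\F\otimes N_{X/Y}^{\otimes -j})=0$ for all $j\geqslant1$.

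On the negative side, Figueira answered Cerveau's question for surfaces in $\P^3$ by restricting a contact form, and showed that a special foliation on the quadric threefold, described in \cite{LPT13}, does not extend. We know of no earlier example of a non-extendable codimension $1$ foliation on any other smooth hypersurface. The difficulty is that integrability is a strong constraint in dimension at least three, and the usual examples, such as logarithmic foliations and generic pullbacks from $\P^2$, do extend.

Our main result says that a retraction is the only possible reason for all foliations to extend. We write $X^{(k)}$ for the $k$-th infinitesimal neighborhood of $X$ in $Y$ and $X^{(\infty)}$ for the formal neighborhood. Extensions are understood as in \cite{Fig24,PV24}: the twisted form defining the extension restricts to the one defining $\F$.

\begin{theorem}\label{thm:main}
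Let $X$ be a smooth projective variety of dimension $n\geqslant 2$ embedded in a complex manifold $Y$. Fix $1\leqslant q\leqslant n-1$ and $1\leqslant k\leqslant\infty$. The following are equivalent:
\begin{enumerate}
\item every codimension $q$ foliation on $X$ extends to $X^{(k)}$;
\item there is a retraction $X^{(k)}\to X$.
\end{enumerate}
If $k$ is finite or $N_{X/Y}$ is nef, there is one algebraically integrable foliation of codimension $q$ whose extendability to $X^{(k)}$ already implies {\rm(2)}.
\end{theorem}

Foliations on a linear subspace extend by linear projection. Hence the first consequence answers Cerveau's question, for subvarieties and foliations of any codimension.

\begin{corollary}\label{cor:cerveau}
Let $X\subseteq\P^m$ be a smooth subvariety of dimension $n\geqslant2$ which is not a linear subspace. For each $1\leqslant q\leqslant n-1$ there is an algebraically integrable codimension $q$ foliation on $X$ that does not extend to $\P^m$, nor even to $X^{(1)}$.
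\end{corollary}

When the normal bundle is ample the retraction converges. Recall that $X$ is \emph{G3} in a projective variety $Y$ if every formal-rational function along $X$ is a rational function on $Y$.

\begin{corollary}\label{cor:tubular}
In the setting of Theorem \ref{thm:main}, suppose that $Y$ is projective and $N_{X/Y}$ is ample. If every codimension $q$ foliation on $X$ extends to $Y$, then $X$ has a holomorphic tubular neighborhood. If $X$ is G3 in $Y$, these foliations all extend to $Y$ if and only if a Zariski neighborhood of $X$ retracts algebraically onto $X$.
\end{corollary}

For ample divisors and for deformations, the foliation can be chosen once and for all.

\begin{theorem}\label{thm:universal}
Let $X$ be a smooth projective variety of dimension $n\geqslant2$ and $1\leqslant q\leqslant n-1$. There is a codimension $q$ foliation $\F$ on $X$ with the following properties.
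\begin{enumerate}
\item Let $X$ be an ample Cartier divisor in a normal projective variety $Y$. Then $\F$ extends to a neighborhood of $X$ if and only if $Y$ is the projective cone over $(X,N_{X/Y})$, with $X$ as the divisor at infinity. For smooth $Y$ this means that $X$ is a hyperplane in $Y\simeq\P^{n+1}$.
\item Let $\X\to(T,0)$ be a deformation of $X$ over a smooth germ. Then $\F$ unfolds along $\X$, that is, extends to $\X$, if and only if the deformation is trivial.
\end{enumerate}
\end{theorem}

So the Lefschetz theorem for foliations fails for every smooth ample divisor in a projective manifold of dimension at least three, except a hyperplane. Part (1) is a statement of Zak--L'vovsky type that needs no hypothesis on $X$. For surfaces, part (2) also follows by applying a theorem of G\'omez-Mont \cite{GM89} to a general foliation of large degree.

Here is the idea of the proof for $q=1$. We present $X$ by finitely many pencils subject to relations that involve three pencils each. A relation is recorded by the fact that many triples of members meet in codimension two. The union $A$ of these members is a divisor that cannot be extended, with its codimension two singularities intact, unless a retraction exists. We then place $A$ inside non-reduced fibers of one further pencil, with multiplicities chosen so that the resulting foliation has only Kupka singularities at the codimension two points of $A$. Since Kupka singularities are rigid, an extension of the foliation carries $A$ along with it. Encoding equations by incidences goes back to von Staudt and Mn\"ev \cite{Mne88}, and pencils are used to reconstruct varieties, in a different sense, in \cite{KLOS23}.

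The foliations obtained in this way have large degree, and our last result shows that this cannot be avoided. A codimension $q$ foliation on a complete intersection has degree $\delta$ if it is defined by a section of $\Omega^q_X(\delta+q+1)$.

\begin{theorem}\label{thm:large}
Given $c,q\geqslant1$ and $\delta\geqslant0$, there is an integer $n_0$ with the following property. If $X\subseteq\P^{n+c}$ is a smooth complete intersection of dimension $n\geqslant n_0$, then every foliation of codimension $q$ and degree $\delta$ on $X$ extends to $\P^{n+c}$.
\end{theorem}

Nothing is assumed here about the singularities of the foliation or the degrees of the equations of $X$. The proof adapts the approach of Erman, Sam and Snowden \cite{ESS19} to the work of Ananyan and Hochster \cite{AH20}, and does not give an explicit $n_0$. For codimension $1$ foliations on smooth hypersurfaces of dimension at least three, we arrive at the following picture. Every non-linear hypersurface carries a non-extendable foliation. On the other hand, by Theorem \ref{thm:large} and Figueira's criterion, non-extendable foliations of a given degree occur for only finitely many values of $(\dim X,\deg X)$.

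\medskip

Section \ref{sec:prelim} fixes the terminology and shows how an extension of a foliation extends its invariant divisors. In Section \ref{sec:pencils} we construct the divisor $A$. The foliation is built in \ref{sec:construction}, and Theorem \ref{thm:main} and its corollaries are deduced in \ref{sec:proofs}. Section \ref{sec:rigidity} contains the proof of Theorem \ref{thm:universal}. Section \ref{sec:large}, which is independent of Sections \ref{sec:pencils}--\ref{sec:rigidity}, proves Theorem \ref{thm:large}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. From now on $X$ is a smooth connected projective variety of dimension $n\geqslant2$, embedded in a complex manifold $Y$ with normal bundle $N=N_{X/Y}$. Local statements refer to the analytic topology. The empty set satisfies every lower bound on the codimension.

\subsection{Neighborhoods and retractions}

For finite $k$, the space $X^{(k)}$ is defined by the $(k+1)$-st power of the ideal of $X$ in $Y$. If $I$ is the ideal of $X$ in $X^{(k)}$, then $I^j/I^{j+1}=\Sym^jN^\vee$ for $0\leqslant j\leqslant k$. Over a small open set $U\subseteq X$ we have
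\begin{equation}\label{eq:product}
X^{(k)}|_U\simeq U\times\Spec\C[t_1,\dots,t_c]/(t_1,\dots,t_c)^{k+1}.
\end{equation}
Thus $X^{(k)}$ is Cohen--Macaulay, and its sheaves of functions and of differential forms are free over $\OO_U$. In particular, an identity between functions or forms holds everywhere once it holds on a dense open set.

A \emph{retraction} is a morphism $X^{(k)}\to X$ that is the identity on $X$. A retraction of $X^{(\infty)}$ is a compatible sequence of retractions of finite order.

\begin{lemma}\label{lem:limit}
If $X^{(k)}$ has a retraction for every finite $k$, then so does $X^{(\infty)}$.
\end{lemma}

\begin{proof}
Let $H$ be ample on $X$. Its pullback by a fixed retraction is an ample line bundle $H_k$, so $X^{(k)}$ is a projective scheme. The retractions form the fiber $R_k$ of $\Hom(X^{(k)},X)\to\Hom(X,X)$ over the identity. With respect to $H_k\boxtimes H$, all their graphs have Hilbert polynomial $m\mapsto\sum_{j\leqslant k}\chi(X,\Sym^jN^\vee\otimes H^{2m})$. Hence $R_k$ is of finite type.

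A decreasing sequence of non-empty constructible subsets of a complex variety has a common point: the closures stabilize, and Baire's theorem applies to a component of the limit. Let $R_{k,l}$ be the image of $R_l$ in $R_k$. Then $\bigcap_lR_{k,l}$ is non-empty. If $r$ belongs to it, the sets of points of $R_{k+1,l}$ lying over $r$ are non-empty and decreasing, so $r$ lifts to $\bigcap_lR_{k+1,l}$. Iterating gives a compatible sequence.
\end{proof}

We will use the following condition on an ample line bundle $L$ on $X$:
\begin{equation}\tag{$V_k$}\label{eq:V}
H^i\big(X,\Sym^jN^\vee\otimes L^{-m}\big)=0\qquad\text{for } i\leqslant1,\quad 0\leqslant j\leqslant k,\quad m\geqslant1.
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $H$ be an ample line bundle on $X$.
\begin{enumerate}
\item For fixed finite $k$, all sufficiently high powers of $H$ satisfy \eqref{eq:V}.
\item If $N$ is nef, all sufficiently high powers of $H$ satisfy \eqref{eq:V} for every $k$ at once.
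\item If $N$ is trivial or is a nef line bundle, then $H$ satisfies \eqref{eq:V} for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\geqslant2$, by Serre duality it suffices to show that $K_X\otimes\Sym^jN\otimes H^m$ has no higher cohomology. Serre vanishing gives (1) and Kodaira vanishing gives (3). For (2), let $\pi:\P(N)\to X$ be the bundle of rank one quotients. The groups in question are those of $\pi^*(K_X\otimes H^m)\otimes\OO(j)$. Here $\OO(1)$ and $\pi^*H$ are nef and their product is ample. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}, there is $l$ such that the groups vanish for all $j,m\geqslant l$. The finitely many $j<l$ are covered by (1).
\end{proof}

The condition \eqref{eq:V} enters only through the following version of Noether's $AF+BG$ theorem. We say that a line bundle on $X^{(k)}$, or a section of it, has \emph{degree $m$} if the bundle restricts to $L^m$ on $X$.

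\begin{lemma}\label{lem:noether}
Assume \eqref{eq:V}, with $k$ finite. Let $s,s_1,s_2$ be sections of line bundles $\M,\M_1,\M_2$ on $X^{(k)}$ of degrees $m,m_1,m_2$, with $m_1,m_2\geqslant1$. Suppose that $Z=\{s_1=s_2=0\}$ has codimension two, and that each irreducible component of $Z$ has a point near which $s$ lies in the ideal $(s_1,s_2)$.
\begin{enumerate}
\item If $m<m_1+m_2$, then $s=u_1s_1+u_2s_2$ for global sections $u_i$ of $\M\otimes\M_i^{-1}$.
\item If $m<\min(m_1,m_2)$, then $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sections $s_1,s_2$ form a regular sequence and $Z$ is Cohen--Macaulay. So $Z$ has no embedded components, and $s|_Z=0$. Filtering by powers of $I$, we see from \eqref{eq:V} that $H^0$ and $H^1$ vanish for every line bundle of negative degree on $X^{(k)}$. Both claims now follow from the Koszul sequence
\[
0\to\M\otimes\M_1^{-1}\otimes\M_2^{-1}\to(\M\otimes\M_1^{-1})\oplus(\M\otimes\M_2^{-1})\to\M\otimes I_Z\to0.\qedhere
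\]
\end{proof}

\subsection{Extensions of foliations}

A codimension $q$ \emph{foliation} $\F$ on a manifold is given by a $q$-form $\omega$ with values in a line bundle, whose zero set $\Sing(\F)$ has codimension at least two, and whose local representatives satisfy
\begin{equation}\label{eq:integrable}
(\imath_\xi\omega)\wedge\omega=0,\qquad(\imath_\xi\omega)\wedge d\omega=0
\end{equation}
for every exterior product $\xi$ of $q-1$ local vector fields. These equations say that $\omega$ is decomposable and integrable away from its zeros \cite{dM00}. For $q=1$ they reduce to $\omega\wedge d\omega=0$. A reduced divisor is \emph{invariant} if $\omega$ pulls back to zero on its smooth locus.

\begin{definition}
Let $\F$ be a foliation on $X$ defined by $\omega$. An \emph{extension} of $\F$ to $Y$, or to $X^{(k)}$ with $k$ finite, is a twisted $q$-form $\wt\omega$ on that space which satisfies \eqref{eq:integrable} and pulls back to $\omega$ on $X$. Vector fields on $X^{(k)}$ are derivations of its structure sheaf. An extension to $X^{(\infty)}$ is a compatible sequence of extensions of finite order.
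\end{definition}

For $q=1$ these are the integrable extensions of \cite{PV24}. Vector fields on $X^{(k)}$ lift locally to $Y$, so an extension to $Y$ induces one to every $X^{(k)}$. A divisor of zeros of $\wt\omega$ on $Y$ cannot meet $X$, and can therefore be divided out. If $r$ is a retraction, then $r^*\omega$ is an extension, since \eqref{eq:integrable} clearly holds away from $\Sing(\F)$.

\begin{remark}
One could also allow $\wt\omega$ to restrict to a multiple of $\omega$ that vanishes along a divisor. This is a weaker, birational problem, which we do not consider.
\end{remark}

\subsection{Kupka singularities and invariant divisors}

A point $p\in\Sing(\F)$ is a \emph{Kupka point} if $d\omega(p)\neq0$. In this subsection $k$ is finite and $\wt\omega$ is an extension of $\F$ to $X^{(k)}$. We call a local retraction $\rho$ \emph{adapted} if $\wt\omega$ is a unit multiple of $\rho^*\omega$.

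The next lemma is the infinitesimal form of the product theorem of Kupka and de Medeiros \cite{Kup64,dM00}. For $q=1$ and $X$ a divisor, part (1) is the rigidity of Kupka points shown in \cite{PV24}. We give a proof in general, using an Euler-like vector field as in \cite{BLM19}.

\begin{lemma}\label{lem:kupka}\leavevmode
\begin{enumerate}
\item Adapted retractions exist near every regular or Kupka point of $\F$.
\item If $f$ is a germ of first integral of $\F$ at a regular point, then $\rho^*f$ is the same for all adapted retractions $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a decomposition \eqref{eq:product} near the point $p$ and put $E_0=\sum t_i\,\partial/\partial t_i$. We first find a derivation $E$, acting on each $I^j/I^{j+1}$ as multiplication by $j$, such that
\begin{equation}\label{eq:euler}
\imath_E\wt\omega=0\quad\text{and}\quad \imath_Ed\wt\omega=h\,\wt\omega\quad\text{for some }h\in I.
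\end{equation}

Suppose that $p$ is regular. After multiplying $\wt\omega$ by a unit, there are vector fields $\partial_1,\dots,\partial_q$ on $U$ with $\wt\omega(\partial_1,\dots,\partial_q)=1$. Contracting $\wt\omega$ with all but one of them and adjusting signs, we get $1$-forms $\theta_1,\dots,\theta_q$ with $\theta_i(\partial_j)=\delta_{ij}$. They span a free direct summand of $\Omega^1_{X^{(k)}}$. Hence a form whose product with each $\theta_i$ vanishes is a multiple of $\theta_1\wedge\dots\wedge\theta_q$. By \eqref{eq:integrable},
\begin{equation}\label{eq:decomposition}
\wt\omega=\theta_1\wedge\dots\wedge\theta_q,\qquad d\wt\omega=\theta_0\wedge\theta_1\wedge\dots\wedge\theta_q
\end{equation}
for some $1$-form $\theta_0$. Put $E=E_0-\sum_{j=1}^q\theta_j(E_0)\partial_j$. Since $\theta_j(E_0)\in I$, it acts on the graded pieces as $E_0$ does, and \eqref{eq:euler} holds with $h=\theta_0(E)$.

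Suppose that $p$ is a Kupka point. Choose vector fields $\partial_0,\dots,\partial_q$ on $U$ such that $d\wt\omega(\partial_0,\dots,\partial_q)$ is a unit. Dividing $d\wt\omega$ by this unit and contracting as before gives $1$-forms $\eta_0,\dots,\eta_q$ with $\eta_i(\partial_j)=\delta_{ij}$. Put $E=E_0-\sum\eta_j(E_0)\partial_j$. At a nearby regular point we have expressions of the form \eqref{eq:decomposition}, and Cramer's rule gives $\theta_i=\sum_j\theta_i(\partial_j)\eta_j$. So $\theta_i(E)=0$ for $0\leqslant i\leqslant q$. Thus \eqref{eq:euler} holds with $h=0$ on a dense open set, and hence near $p$.

In both cases $\prod_{j=0}^k(E-j)=0$ on functions. The structure sheaf is therefore the sum of the eigenspaces of $E$, and $I$ is the sum of those with positive eigenvalue. The subalgebra $\ker E$ maps isomorphically onto $\OO_U$ and defines a retraction $\rho$. Every form is a sum of products of eigenfunctions and their differentials, so the forms with zero Lie derivative along $E$ are the pullbacks by $\rho$. Choose $\varphi\in I$ with $E(\varphi)=h$. By \eqref{eq:euler} and Cartan's formula, $e^{-\varphi}\wt\omega$ is such a form. This proves (1).

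For (2), let $\rho'$ be any adapted retraction. Then $d(\rho'^*f)\wedge\wt\omega=0$. Contracting with $E$ gives $E(\rho'^*f)\,\wt\omega=0$, so $\rho'^*f$ is the unique lift of $f$ to $\ker E$.
\end{proof}

\begin{definition}
Let $A=A_1+\dots+A_s$ be a reduced divisor on $X$. An \emph{equisingular extension} of $A$ to $X^{(k)}$ is a collection of effective Cartier divisors $\wt A_i$ on $X^{(k)}$, with $\wt A_i|_X=A_i$, having the following property. Near each point outside a Zariski closed subset of codimension at least three in $X$, there is a local retraction $\rho$ such that $\wt A_i=\rho^*A_i$ for all $i$.
\end{definition}

\begin{proposition}\label{prop:invariant}
Let $A=A_1+\dots+A_s$ be a reduced divisor invariant by $\F$, with each $A_i$ normal. Suppose that
\[
B=\{p\in A:\ \omega(p)=0,\ d\omega(p)=0\}
\]
has codimension at least three in $X$. If $\F$ extends to $X^{(k)}$, then $A$ has an equisingular extension to $X^{(k)}$.
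\end{proposition}

\begin{proof}
Near a point of $A\setminus B$ put $\wt A_i=\rho^*A_i$, with $\rho$ adapted. At a regular point of $\F$ the divisor $A_i$ is a union of plaques, so it has a reduced equation that is a first integral. By Lemma \ref{lem:kupka}(2), the divisor $\rho^*A_i$ does not depend on $\rho$ there. It does not depend on $\rho$ at Kupka points either, because it has no embedded components and $\Sing(\F)$ contains no component of $A_i$. We thus obtain Cartier divisors $\wt A_i$ away from $B$.

It remains to extend $\wt A_i$ across a point $p\in B\cap A_i$. Such an extension is unique, so the question is local. Let $f$ be an equation of $A_i$ at $p$. We show by induction on $j\leqslant k$ that $f$ has a lift $\wt f$ near $p$ that defines $\wt A_i\cap X^{(j)}$ away from $B$. Any lift works for $j=0$. Suppose that $\wt f$ works for $j-1$. Away from $B$, the divisor $\wt A_i\cap X^{(j)}$ has local equations $\wt f+\varepsilon$ with $\varepsilon\in I^j/I^{j+1}$. As $\wt f$ is not a zero divisor on $X^{(j-1)}$, the element $\varepsilon$ is unique modulo $f\cdot I^j/I^{j+1}$. So these elements define a section of $\Sym^jN^\vee|_{A_i}$ away from $B$. This section extends across $B$, since $A_i$ is normal and $B$ has codimension at least two in it. Adding a lift of the extended section to $\wt f$ completes the induction.
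\end{proof}

\section{Infinitesimal extensions of pencils}\label{sec:pencils}

We call a very ample line bundle $L$ \emph{quadratic} if the image of $X$ under $|L|$ is cut out scheme-theoretically by quadrics. All sufficiently high powers of a very ample line bundle are quadratic \cite{Mum70}. In this section we fix a quadratic $L$ and construct a divisor $A$, depending only on $(X,L)$, whose equisingular extensions give rise to retractions. The order $k$ is always finite.

\subsection{Presenting a variety by pencils}

By a \emph{pencil} of degree $m\geqslant1$ we mean a rational function $g=a/b$, given by sections $a,b\in H^0(X,L^m)$ whose base scheme $\Bs(g)=\{a=b=0\}$ is generically reduced of codimension two. The irreducible components of $\Bs(g)$ are the \emph{base components}. At a general point of each of them, $a$ and $b$ are part of a system of coordinates. The \emph{members} of $g$ are the divisors $A_{g,t}=\{a-tb=0\}$, for $t\in\C$.

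\begin{definition}
A \emph{system of pencils} is a finite set of pencils, no two of which share a base component, together with a finite set of relations. A \emph{relation} is an identity
\[
g_3=\psi(g_1,g_2)
\]
among three distinct pencils of the set, where $g_1=a_1/b$ and $g_2=a_2/b$ have the same denominator and $\psi\in\C(u_1,u_2)$ depends on both variables.

A \emph{lifting} of the system to $X^{(k)}$ assigns to each pencil $g=a/b$ of degree $m$ a line bundle extending $L^m$ and sections $\wt a,\wt b$ extending $a,b$, in such a way that the functions $\wt g=\wt a/\wt b$ satisfy all the relations on a dense open set.
\end{definition}

\begin{remark}\label{rem:dominant}
Three sections of $L^m$ whose common zero set has codimension at least three define a dominant map $X\dashrightarrow\P^2$. Indeed, any two linear combinations of them vanish on a non-empty set of codimension at most two, and hence at a point where the map is defined. In a relation, $\{a_1=a_2=b=0\}=\Bs(g_1)\cap\Bs(g_2)$ has codimension at least three. It follows that any two of $g_1,g_2,g_3$ are algebraically independent.
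\end{remark}

\begin{proposition}\label{prop:presentation}
There is a system of pencils on $X$ such that, for every embedding $X\subseteq Y$ and every $k$, a lifting of the system to $X^{(k)}$ yields a retraction $X^{(k)}\to X$.
\end{proposition}

\begin{proof}
We introduce three groups of pencils. The first gives coordinates, the second records multiplication and the third records addition.

\smallskip
(a) Let $x_0,\dots,x_\ell$ be a general basis of $H^0(X,L)$, so that $\ell\geqslant2$. Take the pencils $g_{ij}=x_i/x_j$ for $i>j$, and write $g_i=g_{i0}$. By Bertini's theorem their base schemes are smooth and have no common components. The relations are
\begin{equation}\label{eq:R1}
g_{ij}=g_i/g_j\qquad(i>j\geqslant1).
\end{equation}

(b) For $i>j\geqslant1$ the map $\pi_{ij}=(x_0:x_i:x_j)$ is dominant. So the quadratic forms in $x_0,x_i,x_j$ form a six-dimensional subspace $W_{ij}\subseteq H^0(X,L^2)$. Treating the pairs $(i,j)$ one after another, choose a general basis $\gamma_1,\dots,\gamma_6$ of $W_{ij}$. Take the pencils $\gamma_l/\gamma_1$ for $2\leqslant l\leqslant6$, with the relations
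\begin{equation}\label{eq:R2}
\gamma_l/\gamma_1=\gamma_l(1,g_i,g_j)/\gamma_1(1,g_i,g_j).
\end{equation}
Outside a set of codimension three, the base scheme of $\gamma_l/\gamma_1$ is the union of the fibers of $\pi_{ij}$ over the four points where the conics $\gamma_1$ and $\gamma_l$ meet. The twenty points so obtained are distinct, and can be taken in any given dense Zariski open subset of $\P^2$. Hence these base schemes are generically reduced, and share no components with each other or with earlier ones.

Let $\Gamma$ be the union of all the chosen bases. Its elements define reduced divisors, no two with a common component. It spans the same subspace $W\subseteq H^0(X,L^2)$ as the products $x_ix_j$, $0\leqslant i,j\leqslant\ell$.

\smallskip
(c) Starting from $0$ and a basis of $W$, any point of $W$ can be reached by finitely many steps, each of which adds a point on the line through two earlier points. Let $\Sigma\subseteq W$ be a finite set containing $\Gamma$ that is obtained by such steps. A map from $\Sigma$ to a vector space which is affine on each collinear triple is then the restriction of an affine map on $W$.

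Choose a general $z\in H^0(X,L^2)$ and then a general $w\in H^0(X,L^2)$. Take the pencils
\[
\gamma/z\quad(\gamma\in\Gamma),\qquad h_f=(w+f)/z\quad(f\in\Sigma).
\]
Their base schemes are generically reduced by Bertini's theorem. The section $z$ vanishes on no earlier base component and on no component of $\{\gamma=\gamma'=0\}$ for $\gamma\neq\gamma'$. The sections $w+f$ vanish on no earlier base component, including those of the $\gamma/z$, and on no component of the codimension two sets $\{z=f-f'=0\}$ for $f\neq f'$. So no two of our pencils share a base component. The remaining relations are
\begin{gather}
\gamma_l/\gamma_1=(\gamma_l/z)/(\gamma_1/z),\label{eq:R3}\\
\gamma/z=h_\gamma-h_0,\qquad h_{f''}=\lambda h_f+(1-\lambda)h_{f'},\label{eq:R4}
\end{gather}
the last one for all triples of distinct points of $\Sigma$ with $f''=\lambda f+(1-\lambda)f'$.

\smallskip
Consider now a lifting, and work on a dense open subset of $X^{(k)}$ where all the lifted functions are invertible. By \eqref{eq:R4}, the map $f\mapsto\wt h_f-\wt h_0$ is the restriction of a linear map $\sigma$ from $W$ to the space of functions, and $\sigma(\gamma)$ is the lift of $\gamma/z$. For a fixed pair $(i,j)$, the relations \eqref{eq:R2} and \eqref{eq:R3} show that the invertible function $\sigma(\gamma_l)/\gamma_l(1,\wt g_i,\wt g_j)$ does not depend on $l$. By linearity, $\sigma(\gamma)$ equals this function times $\gamma(1,\wt g_i,\wt g_j)$ for every $\gamma\in W_{ij}$. Taking $\gamma=x_0^2$ shows that the function is $\sigma(x_0^2)$, whatever the pair $(i,j)$. Therefore
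\[
\sigma\big(\Phi(x_0,\dots,x_\ell)\big)=\sigma(x_0^2)\,\Phi(1,\wt g_1,\dots,\wt g_\ell)
\]
for every quadratic form $\Phi$. If $\Phi$ vanishes on $X$, the left side is $\sigma(0)=0$, and so $\Phi(1,\wt g_1,\dots,\wt g_\ell)=0$.

Put $\wt g_{ii}=1$ and $\wt g_{ji}=1/\wt g_{ij}$ for $i>j$. For all $i,j$, the function $\wt g_{ij}$ is holomorphic wherever $x_j\neq0$. By \eqref{eq:R1}, the maps $(\wt g_{0j}:\dots:\wt g_{\ell j})$ glue to a morphism $X^{(k)}\to\P^\ell$ extending the embedding of $X$. Every quadric containing $X$ pulls back to zero. As $L$ is quadratic, this morphism is a retraction onto $X$.
\end{proof}

\subsection{The divisor of a system of pencils}\label{sec:divisor}

Fix a system as in Proposition \ref{prop:presentation}. We \emph{mark} finitely many members of its pencils in a sequence of steps, making general choices at each step.

There is first one step for each relation $g_3=\psi(g_1,g_2)$. Write $\psi=\psi_1/\psi_2$ with polynomials $\psi_1,\psi_2$ and put
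\begin{equation}\label{eq:G}
G=u_3\psi_2(u_1,u_2)-\psi_1(u_1,u_2),\qquad\delta_i=\deg_{u_i}G,\qquad\nu=1+\sum_{i=1}^3\delta_i\deg g_i.
\end{equation}
Choose general sets $S_1,S_2\subseteq\C$ with $\nu$ elements each. For all $(t_1,t_2)\in S_1\times S_2$, mark $A_{g_1,t_1}$, $A_{g_2,t_2}$ and $A_{g_3,\psi(t_1,t_2)}$.

After this there are three more steps for each pencil, each of which marks a single general member. The last marked member of a pencil is called its \emph{pole}. Let $A_1,\dots,A_s$ be all the marked members and put $A=A_1+\dots+A_s$.

\begin{lemma}\label{lem:arrangement}
The divisor $A$ is reduced and each $A_i$ is normal. An irreducible subvariety $Z$ of codimension two in $X$ that lies in at least two marked members is of one of the following types.
\begin{enumerate}
\item $Z$ is a base component of a pencil $g$, and the marked members containing it are exactly those of $g$.
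\item $Z$ lies in exactly two marked members. They belong to different pencils and are transverse at a general point of $Z$.
\item $Z$ lies in exactly three marked members. They belong to three different pencils, none of them is a pole, and they are pairwise transverse at a general point of $Z$.
\end{enumerate}
Every base component is of type {\rm(1)}.
\end{lemma}

\begin{proof}
A general member of a pencil is smooth away from the base scheme and at a general point of each base component. It is thus a hypersurface that is regular in codimension one, and so it is normal.

Consider one step. The value $t$ of each new member is a non-constant function of the parameters of the step. The values of two new members of different pencils are algebraically independent functions of these parameters, because $\psi$ depends on both variables. An irreducible set not contained in $\Bs(g)$ lies in at most one member of $g$. Using generic smoothness and Remark \ref{rem:dominant}, we may therefore assume the following.
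\begin{itemize}
\item A new member of $g$ contains no component of an old member and no base component of another pencil. Apart from the base components of $g$, it contains no component of an intersection of two old members. Away from $\Bs(g)$, it is transverse to the smooth locus of each old member.
\item Two new members of different pencils $g,g'$ meet, away from $\Bs(g)\cup\Bs(g')$, along a general fiber of the dominant map $(g,g')$. This intersection is transverse and has no component inside an old member.
\end{itemize}
It follows that $A$ is reduced and that base components are of type (1). Suppose that $Z$ is not a base component, so that it lies in at most one member of each pencil. Consider the first step after which $Z$ lies in at least two marked members. No member marked later contains $Z$. If an older member contains $Z$, then exactly one new member does, and we are in case (2). Otherwise all the members containing $Z$ were marked in this step, which must come from a relation. There are two or three of them, and we are in case (2) or (3).
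\end{proof}

\subsection{The role of equisingularity}

\begin{proposition}\label{prop:lifting}
Assume \eqref{eq:V}. If $A$ has an equisingular extension to $X^{(k)}$, then the system of pencils lifts to $X^{(k)}$, and hence there is a retraction $X^{(k)}\to X$.
\end{proposition}

\begin{proof}
We first lift each pencil $g=a/b$ in such a way that
\begin{equation}\label{eq:members}
\wt A_{g,t}=\{\wt a-t\wt b=0\}\qquad\text{for every marked value }t.
\end{equation}
Let $m$ be the degree of $g$ and put $f_t=a-tb$. Let $s_t$ be the canonical section of $\M_t=\OO(\wt A_{g,t})$, and identify $(\M_t,s_t)|_X$ with $(L^m,f_t)$. Fix three marked values $t_0,t_1,t_2$. For a marked value $t\neq t_0,t_1$ we have $f_t=\lambda_tf_{t_0}+\mu_tf_{t_1}$ with non-zero constants $\lambda_t,\mu_t$.

Near a general point of a base component of $g$, the extended members are the pullbacks of the members by one local retraction $\rho$. So $s_t\in(s_{t_0},s_{t_1})$ there, and Lemma \ref{lem:noether}(1) gives a global identity $s_t=u_ts_{t_0}+v_ts_{t_1}$. On $X$ the sections $u_t,v_t$ are constants, necessarily $\lambda_t$ and $\mu_t$. In particular they vanish nowhere. Use $u_{t_2}/\lambda_{t_2}$ and $v_{t_2}/\mu_{t_2}$ to identify $\M_{t_0}$ and $\M_{t_1}$ with $\M_{t_2}$. Then
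\[
\wt A_{g,t}=\{\lambda_ts_{t_0}+\mu_tw_ts_{t_1}=0\}
\]
for a global function $w_t$ on $X^{(k)}$, with $w_{t_2}=1$.

Near the same general point, write $s_{t_i}=\varepsilon_i\,\rho^*f_{t_i}$ for $i=0,1$, where the $\varepsilon_i$ are units. Since $\wt A_{g,t}=\rho^*A_{g,t}$, there is a unit $\varepsilon$ with
\[
\lambda_t(\varepsilon_0-\varepsilon)\,\rho^*f_{t_0}+\mu_t(w_t\varepsilon_1-\varepsilon)\,\rho^*f_{t_1}=0.
\]
The functions $\rho^*f_{t_0},\rho^*f_{t_1}$ form a regular sequence, so $w_t\equiv\varepsilon_0/\varepsilon_1$ modulo $(s_{t_0},s_{t_1})$. The right side does not depend on $t$, and hence $w_t\equiv w_{t_2}=1$. By Lemma \ref{lem:noether}(2), $w_t=1$ on $X^{(k)}$. The sections $\wt a,\wt b$ defined by $\wt a-t_i\wt b=s_{t_i}$ for $i=0,1$ now satisfy \eqref{eq:members}.

\smallskip
Next we check a relation $g_3=\psi(g_1,g_2)$, with $g_i=a_i/b_i$. In the notation of \eqref{eq:G}, consider the global sections
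\[
s=G(\wt g_1,\wt g_2,\wt g_3)\prod_{i=1}^3\wt b_i^{\,\delta_i},\qquad s_i=\prod_{t\in S_i}(\wt a_i-t\wt b_i)\quad(i=1,2).
\]
The degree of $s$ is $\nu-1$, and the degrees of $s_1$ and $s_2$ are at least $\nu$. Let $p$ be a general point of a component of $\{s_1=s_2=0\}$. It lies on $A_{g_1,t_1}\cap A_{g_2,t_2}$ for some $(t_1,t_2)\in S_1\times S_2$, and by Lemma \ref{lem:arrangement} it lies on no base scheme. So near $p$ the ideal $(s_1,s_2)$ is the ideal of $\wt A_{g_1,t_1}\cap\wt A_{g_2,t_2}$.

Put $t_3=\psi(t_1,t_2)$. Near $p$, the function $a_3-t_3b_3=(\psi(g_1,g_2)-t_3)\,b_3$ belongs to the ideal $(g_1-t_1,g_2-t_2)$. Pulling back by the local retraction given by equisingularity, we find that $\wt A_{g_3,t_3}$ contains $\wt A_{g_1,t_1}\cap\wt A_{g_2,t_2}$ near $p$. By \eqref{eq:members}, we have $\wt a_i\equiv t_i\wt b_i$ modulo $(s_1,s_2)$ for $i=1,2,3$. Since $G(t_1,t_2,t_3)=0$, it follows that $s\in(s_1,s_2)$ near $p$. Lemma \ref{lem:noether}(2) gives $s=0$, which is the lifted relation.
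\end{proof}

\section{Non-extendable foliations}\label{sec:foliations}

\subsection{A pencil with prescribed multiple components}\label{sec:construction}

We now make $A$ invariant by a foliation to which Proposition \ref{prop:invariant} applies.

\begin{proposition}\label{prop:realization}
Let $A$ be the divisor constructed in \ref{sec:divisor}. For each $1\leqslant q\leqslant n-1$ there is an algebraically integrable codimension $q$ foliation on $X$, defined by a form $\omega$, such that $A$ is invariant and the set $B=\{p\in A:\omega(p)=0,\ d\omega(p)=0\}$ has codimension at least three in $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: multiplicities and values.} Let $g$ be a pencil of the system. Let $t_\infty$ be the value of its pole and $T$ the set of its other marked values. In the coordinate $u=1/(t-t_\infty)$ on $\P^1$, take a polynomial with derivative $\prod_{t\in T}(u-u(t))^2$. Compose it with a general automorphism of $\P^1$, and call the result $\phi_g:\P^1\to\P^1$. This map has ramification index $3$ at each point of $T$ and $2|T|+1$ at $t_\infty$, and is unramified elsewhere.

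For a marked member $A_i=A_{g,t}$, let $e_i\geqslant3$ be the ramification index of $\phi_g$ at $t$ and put $c_i=\phi_g(t)$. Since the automorphisms are general, all $c_i$ are finite, and $c_i\neq c_j$ whenever $A_i$ and $A_j$ belong to different pencils. Let $f_i$ be an equation of $A_i$, and consider the coherent sheaf
\[
\K=\big\{(P,Q)\in\OO_X^{\oplus2}:\ f_i^{e_i}\text{ divides }P-c_iQ\text{ for all }i\big\}.
\]
Since $Q\,dP-P\,dQ=Q\,d(P-c_iQ)-(P-c_iQ)\,dQ$, the form
\[
\omega(P,Q)=\frac{Q\,dP-P\,dQ}{\prod_if_i^{e_i-1}}
\]
is holomorphic for every local section of $\K$. For $q=1$ we take $\omega=\omega(P,Q)$, where $(P,Q)$ is a general global section of $\K\otimes L^m$ and $m\gg0$. This is an integrable twisted $1$-form with first integral $P/Q$.

\smallskip
\emph{Step 2: the complement of $\Sing(A)$.} Here $\K$ is locally free. If $\K\otimes L^{m-1}$ is globally generated, the global sections of $\K\otimes L^m$ realize every $1$-jet at each point of this open set. We use the usual dimension count: if a condition on $1$-jets has codimension at least two at each point of a subvariety, a general section satisfies it only on a subset of codimension at least two in that subvariety.

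At a point outside $A$, the form $\omega$ vanishes if $P=Q=0$, or if $(P,Q)\neq0$ and $Q\,dP=P\,dQ$. These conditions have codimension $2$ and $n$. So $\omega$ has no divisor of zeros outside $A$.

At a smooth point of $A$ lying on $A_i$, take $x=f_i$ as a coordinate and put $e=e_i$. Write $P-c_iQ=x^eu$ and $Q=v$, so that $(u,v)$ are coordinates on $\K$. Up to a unit,
\[
\omega=e\,uv\,dx+x(v\,du-u\,dv).
\]
At the points where $x=0$ we get
\[
\omega=e\,uv\,dx,\qquad d\omega=\big((e-1)v\,du+(e+1)u\,dv\big)\wedge dx.
\]
Thus $A_i$ is invariant, and $\omega$ does not vanish along any of its components. Hence $\omega$ defines a foliation. If both $\omega$ and $d\omega$ vanish at the point, then either $u=v=0$, or $u=0$ and $du\wedge dx=0$, or $v=0$ and $dv\wedge dx=0$. Each of these conditions has codimension at least two. So $B\setminus\Sing(A)$ has codimension at least three in $X$.

\smallskip
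\emph{Step 3: the singular locus of $A$.} The components of $\Sing(A)$ of codimension two in $X$ are the subvarieties $Z$ of Lemma \ref{lem:arrangement}. Choose a general point $p_Z$ on each. It is enough to show that $p_Z\notin B$.

The $1$-jet of $\omega(P,Q)$ at $p_Z$ is a polynomial function of the class of $(P,Q)$ in $\K/\mathfrak m_{p_Z}^l\K$, for a fixed large $l$. For $m\gg0$, the global sections of $\K\otimes L^m$ surject onto this quotient. The condition $p_Z\notin B$ is open. So it suffices to exhibit, for each $Z$, one \emph{germ} $(P,Q)$ of $\K$ for which $p_Z$ is a Kupka point.

If $Z$ is of type (2), choose coordinates with $A_i=\{x=0\}$ and $A_j=\{y=0\}$. Since $c_i\neq c_j$, we can define $(P,Q)$ by $P-c_iQ=x^{e_i}$ and $P-c_jQ=y^{e_j}$. Up to a unit, $\omega(P,Q)=e_iy\,dx-e_jx\,dy$, whose differential is $-(e_i+e_j)\,dx\wedge dy\neq0$.

For the other two types we use the following observation. Suppose that the members through $p_Z$ are given by linear forms in two coordinates $x,y$. Suppose also that $(P,Q)\in\K$ is a pair of non-proportional binary forms in $x,y$ of degree $\kappa$, with
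\begin{equation}\label{eq:hurwitz}
2\kappa-2=\sum_{A_i\ni p_Z}(e_i-1).
\end{equation}
Then $Q\,dP-P\,dQ=J\cdot(y\,dx-x\,dy)$ for a non-zero binary form $J$ of degree $2\kappa-2$. This form is divisible by the linear equations of the members raised to the powers $e_i-1$, and by \eqref{eq:hurwitz} it has no other factor. So $\omega(P,Q)$ is a unit multiple of $y\,dx-x\,dy$, and $p_Z$ is a Kupka point.

If $Z$ is of type (1), a base component of $g=a/b$, take $x=a$ and $y=b$ in a local trivialization. Write $\phi_g(x/y)=P(x,y)/Q(x,y)$ with coprime binary forms. Then $(P,Q)\in\K$ by the definition of $e_i$ and $c_i$, and \eqref{eq:hurwitz} is the Riemann--Hurwitz formula for $\phi_g$.

If $Z$ is of type (3), the three members have multiplicity $e_i=3$ and distinct values, say $c_1,c_2,c_3$. They are pairwise transverse and contain $Z$, so they have local equations $x,y,z$ with $x+y+z=0$, where $x,y$ are part of a system of coordinates. Let $\ell_1,\ell_2,\ell_3$ be non-zero multiples of the linear forms $P-c_1Q$, $P-c_2Q$, $P-c_3Q$ with $\ell_1+\ell_2+\ell_3=0$. By the identity
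\[
x^3(y-z)+y^3(z-x)+z^3(x-y)=-(x-y)(y-z)(z-x)(x+y+z)=0,
\]
there is a pair $(P,Q)$ of binary quartics with
\[
\ell_1=x^3(y-z),\qquad\ell_2=y^3(z-x),\qquad\ell_3=z^3(x-y).
\]
This pair belongs to $\K$, and \eqref{eq:hurwitz} reads $6=2+2+2$. This finishes the case $q=1$.

\smallskip
\emph{Step 4: higher codimension.} Suppose that $\omega$ has the required properties in codimension $q\leqslant n-2$. Put $\omega'=\omega\wedge\eta$, where $\eta=b\,da-a\,db$ for general $a,b\in H^0(X,L)$. This form is decomposable and algebraically integrable, and pulls back to zero on the smooth locus of $A$.

At a point where $\omega\neq0$, the form $\omega'$ vanishes if $a=b=0$, or if $(a,b)\neq0$ and $\eta$ lies in the $q$-dimensional conormal space of the foliation. These conditions on the $1$-jet of $(a,b)$ have codimension $2$ and $n-q\geqslant2$. So the new zeros have codimension at least two in $X$, and meet $A$ in codimension at least three in $X$. Finally, on each $(n-2)$-dimensional component of $A\cap\{\omega=0\}$ fix a Kupka point $p$ of $\omega$. As $q+1<n$, we have $d\omega'(p)=d\omega(p)\wedge\eta(p)\neq0$ for general $a,b$. Thus $\omega'$ has the required properties in codimension $q+1$.
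\end{proof}

\begin{remark}
For $q=1$, the count in Step 2 also shows that $\omega$ has only finitely many non-Kupka singularities outside $A$. So if $n\geqslant3$, every codimension two component of the singular set is generically of Kupka type.
\end{remark}

\subsection{Formal and algebraic retractions}\label{sec:proofs}

Combining Lemma \ref{lem:arrangement} with Propositions \ref{prop:realization}, \ref{prop:invariant} and \ref{prop:lifting}, we obtain the following.

\begin{theorem}\label{thm:test}
Let $L$ be a quadratic line bundle on $X$ and $1\leqslant q\leqslant n-1$. There is an algebraically integrable codimension $q$ foliation $\F_{L,q}$ on $X$ with the following property. For every embedding $X\subseteq Y$ and every finite $k$ such that \eqref{eq:V} holds, $\F_{L,q}$ extends to $X^{(k)}$ if and only if there is a retraction $X^{(k)}\to X$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
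Pulling back shows that (2) implies (1). If $k$ is finite, Lemma \ref{lem:vanishing}(1) provides a quadratic $L$ satisfying \eqref{eq:V}, and the extendability of $\F_{L,q}$ implies (2). If (1) holds for $k=\infty$, we obtain in this way retractions of every finite order, and Lemma \ref{lem:limit} gives (2). When $N$ is nef, the same $L$, and hence the same foliation, serves for all orders by Lemma \ref{lem:vanishing}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cerveau}]
The differential of a retraction $X^{(1)}\to X$ splits the sequence $0\to T_X\to T_{\P^m}|_X\to N\to0$. By Van de Ven's theorem \cite{VdV59}, this sequence splits only if $X$ is linear. Now apply Theorem \ref{thm:main} with $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tubular}]
If all codimension $q$ foliations extend, Theorem \ref{thm:main} gives a retraction $r$ of $X^{(\infty)}$, which is algebraic at each finite order by GAGA. Since $N$ is ample, the field of formal-rational functions along $X$ is a finite extension of $\C(Y)$ \cite[Section 6]{Har68}. So for a rational function $f$ on $X$ that is regular at $p$, the power series $r^*f\in\widehat{\OO}_{Y,p}$ is algebraic, and therefore convergent. The resulting germs of holomorphic retractions are determined by $r$, so they glue on a neighborhood of $X$.

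If $X$ is G3, then $r^*f$ lies in $\C(Y)\cap\widehat{\OO}_{Y,p}$, which is the algebraic local ring of $Y$ at $p$. Hence $r$ is a rational map that is regular along $X$. Conversely, the pullback of a foliation by such a map is defined on a Zariski neighborhood of $X$, and extends to $Y$ by saturation.
\end{proof}

\section{Cones and trivial deformations}\label{sec:rigidity}

We now prove Theorem \ref{thm:universal}, with $\F=\F_{L,q}$ for any quadratic $L$. By Lemma \ref{lem:vanishing}(3), Theorem \ref{thm:test} and Lemma \ref{lem:limit}, if $N$ is trivial or is a nef line bundle and $\F$ extends to $X^{(\infty)}$, then $X^{(\infty)}$ has a retraction $r=(r_k)$. Retractions onto ample divisors were studied by Fujita \cite{Fuj83}, and the passage from a retraction to a cone is classical. We include the short argument.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
(1) Note that $Y$ is smooth along $X$. Put
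\[
R=\bigoplus_{m\geqslant0}H^0(X,N^m),\qquad S=\bigoplus_{m\geqslant0}H^0(Y,\OO_Y(mX)),
\]
and let $t\in S_1$ be an equation of $X$. The projective cone is $\Proj R[t]$. If $Y$ is this cone, the projection from the vertex is a retraction and $\F$ extends.

Conversely, suppose that $\F$ extends, and let $r$ be as above. By Kodaira vanishing, $H^1(X,N^{-j})=0$ for $j\geqslant1$. So the identity of $N$ lifts to compatible isomorphisms $r_k^*N\simeq\OO_Y(X)|_{X^{(k)}}$. By the Enriques--Severi--Zariski lemma \cite[Corollary III.7.8]{Har77},
\[
S_m=\varprojlim_kH^0\big(X^{(k)},\OO_Y(mX)|_{X^{(k)}}\big).
\]
Hence $r^*$ is a homomorphism of graded rings $R\to S$, and it is a right inverse of the restriction map. The kernel of the restriction map is $tS$, and $t$ is not a zero divisor. It follows that $S=R\oplus tS=R[t]$, so $Y=\Proj S$ is the cone.

If $Y$ is smooth, then $\Spec R=Y\setminus X$ is smooth at the vertex, and $R$ is a polynomial ring on homogeneous generators. The complement of the vertex in $\Spec R$ is a principal $\C^*$-bundle over $X$. So $\C^*$ acts freely on it, and all the generators have degree one. Thus $Y\simeq\P^{n+1}$ and $X$ is a hyperplane.

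\smallskip
(2) Every foliation unfolds along a trivial deformation. Conversely, suppose that $\F$ unfolds along $\pi:\X\to(T,0)$. The normal bundle of $X$ in $\X$ is trivial, so we have a retraction $r$. The maps $(r_k,\pi):X^{(k)}\to X\times T^{(k)}$ are compatible isomorphisms, where $T^{(k)}$ is the $k$-th neighborhood of $0$ in $T$. Their graphs define a formal section, through the diagonal of $X\times X$, of the relative Douady space of $\X\times X$ over $T$ \cite{Pou69}. By Artin's approximation theorem \cite{Art68} there is a convergent section through the same point. Near $0$ it is the graph of an isomorphism $\X\simeq X\times T$ over $T$.
\end{proof}

For ample divisors, in contrast with Corollary \ref{cor:cerveau}, the first obstruction can appear at arbitrarily high order.

\begin{example}
Let $F$ be the equation of a smooth hypersurface of degree $m\geqslant2$ in $\P^{n+1}$. Let $Y=\{t^m=F\}\subseteq\P^{n+2}$ and $X=Y\cap\{t=0\}$. Forgetting $t$ retracts $X^{(m-1)}=\{t^m=F=0\}$ onto $X$. So every foliation on $X$ extends to order $m-1$, although the foliation of Theorem \ref{thm:universal} does not extend to $Y$.
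\end{example}

\section{A dimension criterion for extendability}\label{sec:large}

This section proves Theorem \ref{thm:large}. The guiding principle, due to Ananyan and Hochster, is that the equations of a smooth complete intersection of large dimension behave like independent variables. In a suitable limit $X$ then looks like a linear subspace, and a retraction exists.

\subsection{The algebra of forms}

Let $\mathcal A$ be the free supercommutative algebra on even variables $x_i$ and odd variables $y_i,y_i'$, for $0\leqslant i\leqslant n+c$, all of degree one. Thus $\mathcal A=\Sym(\C^{n+c+1}\otimes V)$ for the superspace $V=\C^{1|2}$. The Lie superalgebra $\mathfrak g=\mathfrak{gl}(V)$ acts on $\mathcal A$ by superderivations of degree zero. These include the three Euler operators, which count the degrees in $x$, $y$ and $y'$, as well as
\[
d=\sum y_i\frac{\partial}{\partial x_i},\qquad d'=\sum y'_i\frac{\partial}{\partial x_i},\qquad\iota=\sum x_i\frac{\partial}{\partial y_i},\qquad\Delta=\sum y'_i\frac{\partial}{\partial y_i}.
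\]
We identify $y_i$ with $dx_i$. The elements not involving $y'$ are then the polynomial differential forms, and $\iota$ is contraction with the radial vector field. For a $q$-form $\alpha$, the coefficients of the monomials in $y'$ in $\Delta^{q-1}\alpha$ are, up to non-zero constants, the contractions of $\alpha$ with $q-1$ coordinate vector fields. So \eqref{eq:integrable} is equivalent to the vanishing of
\[
\Pi_1(\alpha)=(\Delta^{q-1}\alpha)\,\alpha\qquad\text{and}\qquad\Pi_2(\alpha)=(\Delta^{q-1}\alpha)\,d\alpha.
\]

\begin{lemma}\label{lem:cone}
Let $X=\{F_1=\dots=F_c=0\}\subseteq\P^{n+c}$ be a smooth complete intersection with $n>2q+1$, and let $\omega\in H^0(X,\Omega^q_X(m))$ define a foliation, with $m>0$. Then $\omega$ is induced by a $q$-form $\alpha\in\mathcal A$ of degree $m$ such that $\iota\alpha=0$ and $\Pi_1(\alpha),\Pi_2(\alpha)$ lie in the ideal $\mathcal J$ generated by the elements $F_i$, $dF_i$ and $d'F_i$.
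\end{lemma}

\begin{proof}
Let $C$ be the punctured affine cone over $X$, viewed as an algebraic variety. We have $H^0(C,\OO_C)=\C[x]/(F_1,\dots,F_c)$ and $H^i(C,\OO_C)=0$ for $0<i<n$. The differentials $dF_i$ give an exact sequence of vector bundles $0\to\OO_C^{c}\to\OO_C^{n+c+1}\to\Omega^1_C\to0$. Hence $\Omega^a_C$ has a resolution by the free sheaves $\Sym^j(\OO_C^c)\otimes\bigwedge^{a-j}\OO_C^{n+c+1}$, for $0\leqslant j\leqslant a$. Tensoring two of these gives a free resolution of $\Omega_C^a\otimes\Omega_C^b$ of length $a+b$. If $a+b<n$, it remains exact on global sections. So $H^0(C,\Omega^a_C\otimes\Omega^b_C)$ is the part of $\mathcal A/\mathcal J$ of degree $a$ in $y'$ and $b$ in $y$.

For $(a,b)=(0,q)$ this shows that $\omega$, seen as a form on $C$, has a lift $\alpha_0$ of degree $m$. Since $\iota\omega=0$ and $\iota\,d\omega=m\omega$, the form $\alpha=\frac1m\,\iota\,d\alpha_0$ is another lift, and $\iota\alpha=0$. By \eqref{eq:integrable}, $\Pi_1(\alpha)$ and $\Pi_2(\alpha)$ vanish as tensors on $C$. We conclude by taking $(a,b)=(q-1,q+1)$ and $(a,b)=(q-1,q+2)$.
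\end{proof}

We also need the supercommutative version of the polynomiality criterion of \cite[Section 2.1]{ESS19}. The proof is theirs.

\begin{lemma}\label{lem:free}
Let $\bA=\bigoplus_{j\geqslant0}\bA_j$ be a graded supercommutative algebra, with $\bA_0=K$ a field of characteristic zero. Suppose that no non-zero homogeneous element of positive degree is killed by all $K$-linear superderivations of degree $-1$. Then $\bA$ is the free supercommutative algebra on any set of homogeneous elements that maps to a basis of $\bA_+/\bA_+^2$.
\end{lemma}

\begin{proof}
Here homogeneity refers to both degree and parity. Such a set generates $\bA$. Suppose that $\Phi$ is a non-trivial homogeneous relation of least degree, and let $x$ be a generator of largest degree occurring in it. Write $\Phi=\sum_{i\leqslant l}a_ix^i$, where the $a_i$ do not involve $x$ and $a_l\neq0$. Here $l\geqslant1$, and $l=1$ if $x$ is odd.

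Let $\partial$ be a superderivation of degree $-1$. It sends each generator occurring in $\Phi$ to a polynomial in generators of degree less than $\deg x$. The relation $\partial\Phi$ has smaller degree, so it is trivial. Its coefficient of $x^l$ is $\partial a_l$. Thus $a_l$, which is non-zero in $\bA$ by minimality, is killed by every $\partial$, and we may assume $a_l=1$. The coefficient of $x^{l-1}$ is then $\partial(lx+a_{l-1})$. Hence $lx+a_{l-1}=0$ in $\bA$, contradicting linear independence modulo $\bA_+^2$.
\end{proof}

\subsection{A retraction in the limit}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $m=\delta+q+1$. Suppose that there are counterexamples $(X_\nu,\F_\nu)$, $\nu\in\mathbb N$, with $\dim X_\nu\to\infty$. Let $\alpha_\nu\in\mathcal A_\nu$ be given by Lemma \ref{lem:cone}. Since $\Pi_1(\alpha_\nu)$ and $\Pi_2(\alpha_\nu)$ have degree $2m$, only the equations of $X_\nu$ of degree at most $2m$ play a role. Call them $F_{1,\nu},\dots,F_{b,\nu}$, with $b\leqslant c$. After passing to a subsequence, their number and degrees do not depend on $\nu$.

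Fix a non-principal ultrafilter on $\mathbb N$. Let $\bA_j$ be the ultraproduct of the degree $j$ parts of the algebras $\mathcal A_\nu$, and put $\bA=\bigoplus_j\bA_j$. Then $K=\bA_0$ is a field containing $\C$, and $\mathfrak g$ acts on $\bA$. Our sequences define elements $\boldsymbol\alpha,\bF_1,\dots,\bF_b$ of $\bA$. We have $\iota\boldsymbol\alpha=0$, and $\Pi_1(\boldsymbol\alpha),\Pi_2(\boldsymbol\alpha)$ lie in the ideal generated by the finitely many elements $\bF_i,d\bF_i,d'\bF_i$. Every non-zero element of positive degree in $\mathcal A_\nu$ has a non-zero partial derivative. Taking ultraproducts of partial derivatives shows that $\bA$ satisfies the hypothesis of Lemma \ref{lem:free}.

The $\mathfrak g$-module $V^{\otimes j}$ is semisimple \cite{BR87}. So the enveloping algebra of $\mathfrak g$ acts on it through a finite-dimensional semisimple quotient. The degree $j$ part of $\mathcal A_\nu$ is a quotient of a sum of copies of $V^{\otimes j}$, and hence the action on $\bA_j$ factors through the same algebra. Thus $\bA_j$ is a semisimple module over $\mathfrak g\otimes K$. All submodules of $\bA$ are graded by the degrees in $x$, $y$ and $y'$, since $\mathfrak g$ contains the Euler operators.

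Let $\bM$ be the submodule generated by the $\bF_i$. By the Poincar\'e--Birkhoff--Witt theorem, it is spanned over $K$ by the elements $\bF_i$, $d\bF_i$, $d'\bF_i$ and $dd'\bF_i$. We claim that
\[
\bM\cap\bA_+^2=0.
\]
Otherwise, an equivariant projection of $\bM$ onto this submodule is non-zero on some $\bF_i$. The image does not involve the odd variables. So it is a non-trivial linear combination of those $\bF_i$ of one degree, and it lies in $\bA_+^2$. This means that, for some fixed $l$ and infinitely many $\nu$,
\[
\sum_i\lambda_{i,\nu}F_{i,\nu}=\sum_{j=1}^lG_{j,\nu}H_{j,\nu},
\]
where the constants $\lambda_{i,\nu}$ are not all zero and $G_{j,\nu},H_{j,\nu}$ are homogeneous polynomials of positive degree. If $\dim X_\nu\geqslant2l$, these $2l$ polynomials have a common zero on $X_\nu$. At that point $\sum_i\lambda_{i,\nu}\,dF_{i,\nu}=0$, contradicting the smoothness of $X_\nu$. The claim follows.

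By semisimplicity there is a submodule $\bM'$ with $\bA_+=\bA_+^2\oplus\bM\oplus\bM'$. By Lemma \ref{lem:free}, $\bA$ is the free supercommutative algebra on $\bM\oplus\bM'$. Let $\tau$ be the algebra endomorphism of $\bA$ that vanishes on $\bM$ and is the identity on $\bM'$. It commutes with $\mathfrak g$, because it does so on generators. Therefore $\boldsymbol\beta=\tau(\boldsymbol\alpha)$ is a $q$-form of degree $m$ with
\[
\iota\boldsymbol\beta=0,\qquad\Pi_j(\boldsymbol\beta)=\tau\big(\Pi_j(\boldsymbol\alpha)\big)=0\quad(j=1,2).
\]
Moreover, $\boldsymbol\beta-\boldsymbol\alpha$ lies in the ideal generated by $\bM$. Since it does not involve $y'$, it lies in the ideal generated by the elements $\bF_i$ and $d\bF_i$.

Represent $\boldsymbol\beta$ by a sequence of $q$-forms $\beta_\nu$. These finitely many identities hold simultaneously for infinitely many $\nu$. For such an index, $\beta_\nu$ is a twisted $q$-form on projective space that satisfies \eqref{eq:integrable} and has the same restriction to $X_\nu$ as $\alpha_\nu$. It is an extension of $\F_\nu$, which is a contradiction.
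\end{proof}

\end{document}
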